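# Theoretical constraints on the complete Higgs potential of the 331 model for every $\beta_Q$

Claude

*Autonomous unpublished manuscript*

## Abstract

This article studies the most general renormalisable potential of three scalar triplets with a $SU(3)_c\times SU(3)_L\times U(1)_X$ gauge symmetry. Necessary and sufficient conditions are derived for the strict positivity of its quartic part, and for a given neutral minimum to be the unique global one. They hold for every value of $\beta_Q$ and require neither an extra symmetry nor CP conservation. In particular, they settle the case $\beta_Q=\pm1/\sqrt3$, with nineteen real quartic parameters and a fourth vacuum expectation value. No equation of degree higher than four has to be solved. The corresponding unitarity bounds are also given.

## 1. Introduction

In the 331 Model [1–4] the electroweak group is embedded in $SU(3)_L\times U(1)_X$, and the electric charge is $\mathbb Q=\mathbb T^3+\beta_Q\mathbb T^8+X\mathbb I$. Anomalies cancel among the generations, which ties the number of families to the number of colours. The symmetry is usually broken by three scalar triplets, and the most studied versions have $\beta_Q=\pm1/\sqrt3$ or $\pm\sqrt3$.

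Costantini, Ghezzi and Pruna [5] gave conditions for boundedness from below (BFB) in terms of the nine quartic couplings that are present for all $\beta_Q$. They adapted the method of Faro and Ivanov [6] and left $\beta_Q=\pm1/\sqrt3$ open. Other analyses of these values keep only two triplets [7] or impose a discrete symmetry [8–10]. The most complete one is due to Kannike, Koivunen and Kubarski [10]. They completed the conditions of [9] for a $\mathbb Z_2$-symmetric quartic potential with ten couplings, and studied the global minimum by listing twenty possible extrema.

For the related problem with three doublets there are general algorithms [11,12], sufficient conditions [13], and a recent finite test for the $\mathbb Z_2\times\mathbb Z_2$ potential [14]. None of these works gives closed-form conditions for the complete 331 potential.

Section 2 presents that potential. It has nineteen real quartic parameters for $\beta_Q=\pm1/\sqrt3$. For $\beta_Q=0,\pm\sqrt3$ it has one complex coupling beyond those of [5].

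Section 3 solves the BFB problem for all $\beta_Q$ in terms of four $4\times4$ matrices. The solution also covers every three-doublet potential with a continuous Higgs-family symmetry.

Section 4 gives an exact criterion for the vacuum to be the global minimum, with the trilinear term included. Section 5 extends the unitarity bounds to the additional couplings. All results are analytic and hold at tree level.

## 2. The scalar sector of the general 331 Model

The three triplets have charges
$$X_\chi=\frac{\beta_Q}{\sqrt3},\qquad X_\rho=\frac12-\frac{\beta_Q}{2\sqrt3},\qquad X_\eta=-\frac12-\frac{\beta_Q}{2\sqrt3}.\tag{1}$$
They are arranged as the columns $\Phi_1,\Phi_2,\Phi_3$ of a matrix $\Phi$, in an order specified below. The $SU(3)_L$ invariants are generated by the Gram matrix $G=\Phi^\dagger\Phi$, by $\det\Phi$ and by its conjugate. Hence
$$V=\mathrm{tr}(m^2G)-(\mu\det\Phi+\text{h.c.})+V_4(G),\tag{2}$$
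where $m^2$ is Hermitian and commutes with the $X$ charges. With $r_i=G_{ii}$, the quartic terms allowed for all $\beta_Q$ are
$$V_0=\sum_i\lambda_ir_i^2+\sum_{i<j}\left(\lambda_{ij}r_ir_j+\zeta_{ij}|G_{ij}|^2\right).\tag{3}$$

A product $G_{ij}G_{kl}$ is neutral when $X_i+X_k=X_j+X_l$. Further terms therefore exist only if two charges coincide or the three form an arithmetic progression (see also [15]).

The first possibility occurs for $\beta_Q=-1/\sqrt3$, with $\Phi_3=\rho$, and for $\beta_Q=1/\sqrt3$, with $\Phi_3=\eta$. It gives
$$V_4=V_0+\left[\lambda_5G_{12}^2+(\lambda_6r_1+\lambda_7r_2+\lambda_8r_3)G_{12}+\lambda_9G_{13}G_{32}+\text{h.c.}\right].\tag{4}$$
The second occurs for $\beta_Q=0,\sqrt3,-\sqrt3$, with $\Phi_3=\chi,\rho,\eta$ respectively. It gives
$$V_4=V_0+\left[\lambda_{10}G_{13}G_{23}+\text{h.c.}\right].\tag{5}$$

For stability purposes, Eq. 5 is a special case of Eq. 4. A rephasing of $\Phi_1$ leaves $V_0$, $\det G$ and the diagonal mass terms unchanged, while the bracket in Eq. 5 sweeps all values between $\pm2|\lambda_{10}G_{13}G_{23}|$. The $\lambda_9$ term behaves in the same way. Thus Eq. 5 takes the same values as Eq. 4 with
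$$\lambda_5=\lambda_6=\lambda_7=\lambda_8=0,\qquad\lambda_9=|\lambda_{10}|.\tag{6}$$
Sections 3 and 4 need only consider Eq. 4.

Let $K$ be the upper-left $2\times2$ block of $G$, and set $z=(G_{13},G_{23})^T$ and $r=r_3$. As in the two-doublet formalism [16,17], a Hermitian $2\times2$ matrix is identified with a four-vector through $K=\frac12(k_0+\vec k\cdot\vec\sigma)$. The following notation is used throughout:

- $F[x]=x^TFx$, and a dot denotes the Euclidean product.
- $g=\mathrm{diag}(1,-1,-1,-1)$, so that $g[k]=4\det K$.
- $L_+=\{k:k_0>|\vec k|\}$ is the set of positive definite $K$.
- $e=(2,0,0,0)$ is the four-vector of the unit matrix.

Eq. 4 becomes
$$V_4=\Lambda[k]+r\,\mathrm{tr}(AK)+z^\dagger Bz+\lambda_3r^2,\tag{7}$$
with the symmetric matrix
$$\Lambda=\frac14\begin{pmatrix}\lambda_1+\lambda_2+\lambda_{12}&\mathrm{Re}(\lambda_6+\lambda_7)&\mathrm{Im}(\lambda_6+\lambda_7)&\lambda_1-\lambda_2\\ \sim&\zeta_{12}+2\,\mathrm{Re}\,\lambda_5&2\,\mathrm{Im}\,\lambda_5&\mathrm{Re}(\lambda_6-\lambda_7)\\ \sim&\sim&\zeta_{12}-2\,\mathrm{Re}\,\lambda_5&\mathrm{Im}(\lambda_6-\lambda_7)\\ \sim&\sim&\sim&\lambda_1+\lambda_2-\lambda_{12}\end{pmatrix}.\tag{8}$$
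Here $A=a_0+\vec a\cdot\vec\sigma$ and $B=b_0+\vec b\cdot\vec\sigma$, where
$$a=\left(\tfrac{\lambda_{13}+\lambda_{23}}2,\mathrm{Re}\,\lambda_8,\mathrm{Im}\,\lambda_8,\tfrac{\lambda_{13}-\lambda_{23}}2\right),\qquad b=\left(\tfrac{\zeta_{13}+\zeta_{23}}2,\mathrm{Re}\,\lambda_9,\mathrm{Im}\,\lambda_9,\tfrac{\zeta_{13}-\zeta_{23}}2\right).\tag{9}$$
With this normalisation, $\mathrm{tr}(AK)=a\cdot k$ and $\mathrm{tr}(BK)=b\cdot k$.

## 3. Boundedness from below

BFB is understood in the strong sense: $V_4>0$ for all $\Phi\ne0$. This is equivalent to $V$ being bounded from below for every choice of $m^2$ and $\mu$. The marginal property $V_4\ge0$ holds exactly when $V_4+\epsilon(\mathrm{tr}\,G)^2$ is BFB for all $\epsilon>0$.

The strategy is to proceed from the boundary of the orbit space to its interior, as is done for copositive matrices [18] and constrained trust-region problems [19]. The minimum itself is never computed. It is enough to know one point in each connected component of the set where the potential is not positive.

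For this purpose, call a *sheet* either a space $\mathbb R^m$ or a cone $\{(p,u)\in\mathbb R^4\times\mathbb R^m:g[p]=0\}$, with the origin removed. The letter $p$ always denotes a null vector, which may be zero or past-directed.

For any quadratic form $F$ on a sheet, Appendix A constructs at most two pairs $\pm x$ of *test vectors*. They satisfy $F\le0$, and every point with $F\le0$ is joined to one of them by a path in the sheet along which $F\le0$. Such a path cannot cross a boundary on which $F>0$. This gives the following rule.

> **Test-vector rule.** Let $\Omega$ be an open subset of a sheet, with $F>0$ on its boundary in that sheet. Then $F>0$ on $\Omega$ if and only if no test vector lies in $\Omega$.

For a $4\times4$ matrix $F$ on the light cone alone, the set of future-directed test vectors is denoted by $\mathcal N(F)$. It is read off from the eigenvectors of $gF$.

By the polar decomposition, every field configuration can be written, up to a $U(3)$ rotation, as
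$$\Phi=\begin{pmatrix}K^{1/2}&\sqrt r\,\xi\\0&\sqrt r\,\xi_3\end{pmatrix},\qquad\xi\in\mathbb C^2,\qquad|\xi|^2+|\xi_3|^2=1.\tag{10}$$
Then $V_4$ equals
$$f(k,r,t)=\Lambda[k]+r\,(a\cdot k+t)+\lambda_3r^2,\qquad t=\xi^\dagger K^{1/2}BK^{1/2}\xi.\tag{11}$$
At fixed $K$, the variable $t$ fills the smallest interval containing zero and the two eigenvalues of $BK$. Since $f$ is affine in $t$, it suffices to examine these three values. This is done in four steps.

**(i) $K=0$ or $r=0$.** The first case requires $\lambda_3>0$. The second is the two-doublet problem, solved in [16,17]. By Appendix A, $\Lambda$ is positive on the light cone exactly when $g\Lambda$ has a timelike eigenvector whose eigenvalue $\nu_0$ exceeds the other three. In the eigenbasis,
$$\Lambda[k]=\nu_0\,g[k]+\sum_{i=1}^3(\nu_0-\nu_i)k_i^2.$$
Positivity inside the cone then amounts to $\nu_0>0$.

**(ii) $K$ of rank one.** The eigenvalues of $BK$ are $0$ and $b\cdot k$. With $c=a$ and $c=a+b$ respectively,
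$$f=\lambda_3\left(r+\frac{c\cdot k}{2\lambda_3}\right)^2+\Lambda_c[k],\qquad\Lambda_c=\Lambda-\frac{cc^T}{4\lambda_3}.\tag{12}$$
Given step (i), $f\le0$ for some $r\ge0$ exactly when $\Lambda_c[k]\le0$ and $c\cdot k<0$. Since $\Lambda[k]>0$, the product $c\cdot k$ cannot vanish where $\Lambda_c[k]\le0$. Its sign is therefore constant along the paths leading to $\mathcal N(\Lambda_c)$. Hence $f>0$ if and only if $c\cdot n>0$ for all $n\in\mathcal N(\Lambda_c)$.

**(iii) $K$ of rank two and $t=0$.** By step (i), $f(k,1,0)$ attains its minimum on the closure of $L_+$. Suppose that this minimum is not positive. By the previous steps it lies inside $L_+$, so $\Lambda$ is positive semidefinite and $2\Lambda k+a=0$.

A zero mode of $\Lambda$ would give a line of minima reaching the boundary, which is excluded. Thus $\Lambda$ is positive definite, $k=-\frac12\Lambda^{-1}a$, and the minimum equals $\lambda_3-\frac14a^T\Lambda^{-1}a$.

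**(iv) $K$ of rank two and $t$ a non-zero eigenvalue of $BK$.** The eigenvalue contains a square root, which can be removed by a change of variables. Let $\tilde b=2gb$ be the four-vector of the adjugate of $B$. For a null vector $p$ and a real $y$, set
$$k=p+y\,\tilde b,\qquad t=b\cdot p+y\det B.\tag{13}$$
The identity $\det(P+y\,\mathrm{adj}B)=\det P+y\,\mathrm{tr}(BP)+y^2\det B$ and the relation $B\,\mathrm{adj}B=\det B$ give
$$\det K=y\,t,\qquad\mathrm{tr}(BK)=t+y\det B.\tag{14}$$
The eigenvalues of $BK$ are therefore $t$ and $y\det B$.

Conversely, given $K$ and a non-zero eigenvalue $t$, put $y=\det K/t$. Then Eq. 14 holds, and
$$\det(K-y\,\mathrm{adj}B)=\det K-y\,\mathrm{tr}(BK)+y^2\det B=0.$$
So Eq. 13 covers all the remaining configurations.

In these variables the potential is a quadratic form on a sheet. With $u=(y,r)^T$,
$$f=\Lambda[p]+2p^TUu+H[u],\tag{15}$$
where the $4\times2$ matrix $U$ and the $2\times2$ matrix $H$ are
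$$U=\left(\Lambda\tilde b,\ \frac{a+b}2\right),\qquad H=\begin{pmatrix}\Lambda[\tilde b]&\frac12(a\cdot\tilde b+\det B)\\ \sim&\lambda_3\end{pmatrix}.\tag{16}$$
The physical region is $\Omega=\{r>0,\ k\in L_+\}$.

This region is empty for $B=0$. For $B\ne0$ there is a constant $C$ such that
$$|y|\le C\,k_0\qquad\text{whenever }k\in L_+.\tag{17}$$
If $\det B\ne0$, this holds because $y\det B$ is an eigenvalue of $BK$. If $\det B=0$, then $B$ is semidefinite and $|y|=\det K/|\mathrm{tr}(BK)|\le k_0/|\mathrm{tr}B|$.

By Eq. 17, a boundary point of $\Omega$ cannot have both $k=0$ and $r=0$. It has $r=0$ or $\det K=0$, and $t$ is still an eigenvalue of $BK$. Steps (i) and (ii) then give $f>0$ on the boundary, and the test-vector rule applies.

Collecting the four steps, **the potential is BFB if and only if the following conditions hold.**

> **B1.** $\lambda_3>0$, and $g\Lambda$ has a timelike eigenvector whose eigenvalue is positive and larger than the other three.
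>
> **B2.** For $c=a$ and for $c=a+b$, one has $c\cdot n>0$ for all $n\in\mathcal N(\Lambda_c)$.
>
> **B3.** If $\Lambda$ is positive definite and $-\Lambda^{-1}a\in L_+$, then $a^T\Lambda^{-1}a<4\lambda_3$.
>
> **B4.** If $\det H\le0$, then $-H_{12}\,\tilde b\notin L_+$. If $\det H>0$, then $r\,(n+y\tilde b)\notin L_+$ for all $n\in\mathcal N(\Lambda-UH^{-1}U^T)$, where $(y,r)^T=-H^{-1}U^Tn$.

In B4, the requirement $rk\notin L_+$ treats both signs of a test vector at once. For $\det H\le0$, the test vector used is $p=0$, $u=(1,-H_{12}/\lambda_3)^T$. No genericity assumption on the couplings has been made.

As an example, take $\beta_Q=\pm\sqrt3$ with $\lambda_{1,2,3}=1$, $\zeta_{12}=\zeta>0$, $|\lambda_{10}|=\ell>0$, and all other quartic couplings equal to zero. Then $\Lambda=\mathrm{diag}(\frac12,\frac\zeta4,\frac\zeta4,\frac12)$, $a=0$ and $b=(0,\ell,0,0)$. Conditions B1 and B3 hold, and B2 reads $\ell^2<\zeta+2$.

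For $\ell^2\ge4\zeta$ one has $\det H\le0$, and B4 holds because $\tilde b$ is spacelike. For $\ell^2<4\zeta$, the matrix $\Lambda-UH^{-1}U^T$ differs from $\Lambda$ only in its $11$ entry, which becomes $-\zeta\ell^2/[4(4\zeta-\ell^2)]$. It has the test vectors $n=(1,\pm1,0,0)$ when $\ell^2\ge8\zeta/(\zeta+2)$, and none otherwise. The one with $r>0$ has $k=(1,-\ell^2/(4\zeta-\ell^2),0,0)$, which lies in $L_+$ for $\ell^2<2\zeta$. The exact bound is therefore
$$|\lambda_{10}|^2<\begin{cases}\zeta+2,&\zeta\le2,\\[2pt]8\zeta/(\zeta+2),&\zeta\ge2.\end{cases}\tag{18}$$
For $\zeta=6$ it gives $|\lambda_{10}|^2<6$, whereas B1–B3 alone would allow $|\lambda_{10}|^2<8$.

A remark is needed on the nine-coupling potential. The final criterion of [5] lists the matrices called $\widetilde Q_k$ and $\widehat Q$ there, but the copositivity of the radial matrix must be retained as well, as in [6]. For $\lambda_i=1$, $\lambda_{ij}=0$ and $\zeta_{ij}=-3/2$, all the $\widetilde Q_k$ and $\widehat Q$ are positive definite. Nevertheless, three equal unit triplets give $V_4=-3/2$. This point is rejected by B2.

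Finally, the derivation carries over to three doublets. A continuous Higgs-family symmetry contains a $U(1)$ whose three charges are not all equal, so the quartic potential again has the form of Eq. 3, 4 or 5. The last row of Eq. 10 is absent, hence $|\xi|=1$ and only the eigenvalues of $BK$ have to be examined. The exact conditions are then B1, B2 and B4, with B3 added only when $\det B=0$.

## 4. Absolute stability of the vacuum

Consider a BFB potential and a stationary point with the following properties:

- The three triplets are linearly independent.
- The point is neutral, that is, its Gram matrix $G_v$ commutes with the $X$ charges.
- All ten physical scalar degrees of freedom have positive squared masses.

For $\beta_Q=\pm1/\sqrt3$ the block $K_v$ need not be diagonal or real. The fourth vacuum expectation value mentioned in [5] is therefore included.

The redefinition $\Phi\to\Phi G_v^{1/2}$ commutes with the gauge group and moves the vacuum to $G=1$. A common phase then sets $\det\Phi=1$ there. In this section all couplings refer to the rescaled fields, so $V_4(G)$ stands for the original $V_4(G_v^{1/2}GG_v^{1/2})$.

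Near the vacuum, gauge orbits are labelled by $G$ and $\arg\det\Phi$. The assumptions force $\mu$ to be real and positive, so $\arg\det\Phi=0$ is the optimal phase for every $G$. Eliminating $m^2$ through the stationarity conditions, the height of the potential above the vacuum is
$$W(G)=V_4(G-1)+\mu\left(\mathrm{tr}\,G-1-2\sqrt{\det G}\right).\tag{19}$$
Expanding $W(1+d)$ to second order, positivity of the masses gives
$$W_2(d)=V_4(d)+\mu\left[\tfrac12\mathrm{tr}\,d^2-\tfrac14(\mathrm{tr}\,d)^2\right]>0\tag{20}$$
for all Hermitian $d\ne0$. In particular, $B+\mu$ is positive definite.

The vacuum is the unique global minimum, up to gauge transformations, exactly when $W(G)>0$ for all positive semidefinite $G\ne1$. This property and Eq. 20 are both unaffected by the replacement in Eq. 6.

Introduce an auxiliary variable $h$ and the quadratic form
$$w(k,r,h)=f(k-he,\,r-h,\,0)+\mu h\,(k_0+r-h).\tag{21}$$
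In the parameterisation of Eq. 10,
$$W=w(k,r,1)+rt-2\mu|\xi_3|\sqrt{r\det K}.\tag{22}$$
The problem will now be reduced to the nine quadratic forms of Table 1.

| Row | Variables | Quadratic form $F$ | Region $\Omega$ |
|---|---|---|---|
| 1 | $h$ | $w(0,0,h)$ | $h>0$ |
| 2 | $r,h$ | $w(0,r,h)$ | $r,h>0$ |
| 3 | $p,h$ | $w(p,0,h)$ | $p_0,h>0$ |
| 4 | $k,h$ | $w(k,0,h)$ | $k\in L_+,\ h>0$ |
| 5 | $p,r,h$ | $w(p,r,h)$ | $p_0,r,h>0$ |
| 6 | $p,r,h$ | $w(p,r,h)+r\,b\cdot p$ | $p_0,r,h>0$ |
| 7 | $k,x$ | $f(k,x,0)-\frac14\mu\,g[k]$ | $xk-\frac14g[k]\,e\in L_+$ |
| 8 | $p,x,y$ | $f(p+ye,x,0)-\mu xy$ | $xp_0>0,\ y(y+p_0-x)>0$ |
| 9 | $p,y,r,h$ | $w(k,r,h)+rt+\mu^2hy$ | $k\in L_+,\ h>0,\ rt<\mu^2hy<0$ |

*Table 1. The vector $p$ is null and the other listed variables are unconstrained. In row 9, $k$ and $t$ are given by Eq. 13.*

**Configurations with $r\det K=0$.** The square root in Eq. 22 vanishes, and the extreme values of $rt$ are $0$ and $r\,b\cdot k$. So $W>0$ on these configurations exactly when $F>0$ on $\Omega$ in rows 1–6.

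In each of these rows, a boundary point with $h=0$ gives a value of $V_4$, which is positive. A boundary point with $h>0$ belongs to an earlier row. The test-vector rule thus applies row by row. In the next two steps these six rows are assumed to hold.

**Configurations with $z=0$ and $\det G>0$.** Let $d\ne0$ be a block-diagonal Hermitian matrix. Denote by $d_1,d_2$ the eigenvalues of its $2\times2$ block and by $d_3$ its last entry. For $\{i,j,l\}=\{1,2,3\}$, define
$$F_l(d)=V_4(d)-\mu\,d_id_j,\qquad\Omega_l=\{d_j(d_l-d_i)>0,\ \ d_i(d_l-d_j)>0\}.\tag{23}$$
Row 7 is the case $l=3$. Row 8 covers $l=1,2$, with $(d_i,d_j,d_l)=(y,x,y+p_0)$.

Two identities relate $F_l$ to the potential. The first follows from Eq. 20:
$$W_2(d)=F_l(d)+\tfrac14\mu\,(d_l-d_i-d_j)^2.\tag{24}$$
For the second, let $\gamma_1,\gamma_2,\gamma_3\ge0$ be the eigenvalues of $G$. If $\gamma_l=\gamma_i\gamma_j$, the bracket in Eq. 19 equals $-(\gamma_i-1)(\gamma_j-1)$, and hence
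$$W(G)=F_l(G-1).\tag{25}$$
When $d_id_j\ne0$, the line $G=1+sd$ meets this surface at
$$s=\frac{d_l-d_i-d_j}{d_id_j},\qquad\gamma_i=\frac{d_l-d_i}{d_j},\qquad\gamma_j=\frac{d_l-d_j}{d_i}.\tag{26}$$

For $d\in\Omega_l$, the eigenvalues in Eq. 26 are positive. Then $F_l(d)=W(1+sd)/s^2$ if $s\ne0$, and $F_l(d)=W_2(d)>0$ if $s=0$. Positivity of $F_l$ on $\Omega_l$ is therefore necessary.

To see that it is sufficient, suppose that $W\le0$ somewhere on a ray $G=1+sd$ with $s>0$, and consider $R(s)=W(1+sd)/s^2$. It tends to $W_2(d)>0$ as $s\to0$. If the ray ends at $\det G=0$, then $R>0$ there by rows 1–5. If it does not end, then $d$ is positive semidefinite and $R\to V_4(d)>0$ at infinity.

Thus $R$ has an interior stationary point with $R\le0$. Writing $x_n=\sqrt{\det G}/\gamma_n$, one has $x_ix_j=\gamma_l$ and $x_1x_2x_3=\sqrt{\det G}$. The term $V_4$ drops out of the derivative, which factorises:
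$$s^3R'(s)=\mu\left[\sqrt{\det G}\,\Big(1+\sum_n\gamma_n^{-1}\Big)-\mathrm{tr}\,G-1\right]=\mu\prod_{n=1}^3(x_n-1).\tag{27}$$
At the stationary point, therefore, $\gamma_l=\gamma_i\gamma_j$ for some $l$.

There $\delta=G-1$ satisfies $\delta_l=\delta_i+\delta_j+\delta_i\delta_j$, and $F_l(\delta)\le0$ by Eq. 25. Eq. 24 excludes $\delta_i\delta_j=0$. Hence $\delta_j(\delta_l-\delta_i)=\delta_j^2\gamma_i>0$, and likewise with $i$ and $j$ exchanged. So $\delta$ is a point of $\Omega_l$ with $F_l\le0$, which proves sufficiency.

It remains to check the boundary of $\Omega_l$:

- If $d_id_j\ne0$, Eq. 26 gives $\gamma_i,\gamma_j\ge0$ with $\gamma_i\gamma_j=0$. Then $s\ne0$ and $\det G=0$, so $F_l=W/s^2>0$.
- If $d_j=0$, the inequalities give $d_id_l\ge0$. Then $d$ is semidefinite and $F_l=V_4(d)>0$. The case $d_i=0$ is identical.

The test-vector rule therefore applies to rows 7 and 8.

**The remaining configurations.** Assume rows 1–8, and fix $K$ and $r$ with $r\det K>0$. At given $|\xi_3|$, the best $\xi$ lies along the lowest eigenvector of $K^{1/2}BK^{1/2}$. Along an eigenvector whose eigenvalue is now denoted by $t$,
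$$W=w(k,r,1)+rt\,(1-|\xi_3|^2)-2\mu|\xi_3|\sqrt{r\det K}.\tag{28}$$
The minimum lies at $|\xi_3|=1$, that is at $z=0$, unless $t<0$ and $\mu^2\det K<rt^2$. In that case, with $y=\det K/t$, it is
$$|\xi_3|^2=\frac{\mu^2y}{rt},\qquad W=w(k,r,1)+rt+\mu^2y.\tag{29}$$
This is row 9 at $h=1$. Its positivity on $\Omega$ is thus the only remaining condition.

On the closure of this region, $r\ge0$ and $y,t\le0$. There are three kinds of boundary point:

- If $h=0$, then $F=f(k,r,t)$, which is positive by BFB and Eq. 17.
- If $h=1$ and $\det K=yt=0$, then $rt\le\mu^2y\le0$ forces $y=0$. So $F>0$ by rows 1–6.
- If $h=1$, $\det K>0$ and $rt=\mu^2y$, then $F$ is the value of $W$ at $z=0$. It is positive unless $K=1$ and $r=1$. That would make $t=-\mu$ an eigenvalue of $B$, contrary to Eq. 20.

The test-vector rule applies once more, and the result follows.

> **Under the assumptions of this section, the vacuum is the unique global minimum, up to gauge transformations, if and only if in each row of Table 1 no test vector of $F$ lies in $\Omega$.**

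At most fourteen pairs of test vectors occur. Rows 1, 2, 4 and 7 need only rational operations, and each of the other five needs at most one $4\times4$ eigenvalue problem.

## 5. Perturbative Unitarity

The additional couplings can be included by the standard decomposition of two-particle states into gauge multiplets [20,21]. Here Eq. 5 must be used without the replacement of Eq. 6.

Write $V_4=\sum T_{ij,kl}G_{ij}G_{kl}$ with $T_{ij,kl}=T_{kl,ij}$. The vertex for $\Phi^*_{i\alpha}\Phi_{j\beta}\Phi^*_{k\gamma}\Phi_{l\delta}$ is
$$2T_{ij,kl}\,\delta_{\alpha\beta}\delta_{\gamma\delta}+2T_{il,kj}\,\delta_{\alpha\delta}\delta_{\gamma\beta}.$$
At high energy and with gauge couplings neglected, $-16\pi$ times the $s$-wave amplitude is given by three Hermitian $9\times9$ matrices:
$$M^{\mathbf6\oplus\bar{\mathbf3}}_{ik,jl}=2T_{ij,kl},\qquad M^{\mathbf8}_{il,jk}=2T_{ij,kl},\qquad M^{\mathbf1}_{il,jk}=2T_{ij,kl}+6T_{il,kj}.\tag{30}$$
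Unitarity requires all their eigenvalues to be at most $8\pi$ in modulus.

For Eq. 4, the states containing exactly one $\Phi_3$ or $\Phi_3^*$ give the eigenvalues of $A\pm B$, $A$ and $A+3B$. For Eq. 5, the coupling $\lambda_{10}$ enters only through the blocks
$$\begin{pmatrix}\lambda_{12}+\zeta_{12}&\sqrt2\,|\lambda_{10}|\\ \sim&2\lambda_3\end{pmatrix},\qquad\begin{pmatrix}\lambda_{13}&|\lambda_{10}|\\ \sim&\lambda_{23}\end{pmatrix},\qquad\begin{pmatrix}\lambda_{13}+3\zeta_{13}&4|\lambda_{10}|\\ \sim&\lambda_{23}+3\zeta_{23}\end{pmatrix}.\tag{31}$$
For $V_4=V_0$, the singlet channel contains $\lambda_{ij}+3\zeta_{ij}$, where the factor 3 counts the components of a triplet. This replaces the combination $\lambda_{ij}+2\zeta_{ij}$ listed in [5].

## 6. Conclusions

The stability of the three-triplet potential was determined for every $\beta_Q$, with all gauge-invariant couplings included. Conditions B1–B4 are necessary and sufficient for strict positivity of the quartic part. They cover the nineteen-parameter case left open in [5], the additional coupling at $\beta_Q=0,\pm\sqrt3$, and all three-doublet models with a continuous Higgs-family symmetry.

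For such potentials, Table 1 decides whether a neutral minimum with three independent triplets and positive squared masses is the unique global one. No other extremum has to be computed. Both criteria can be evaluated by radicals.

Loop corrections, scalar sextets and the lifetime of a non-global vacuum lie outside the scope of this work.

## Appendix A. Construction of the test vectors

Consider first a real symmetric $4\times4$ matrix $F$ on the future light cone. The matrix $gF$ is self-adjoint with respect to $g$, and orthogonality below refers to $g$. The three cases follow the familiar classification of symmetric tensors in Minkowski space [22]. The bound of two test vectors is related to the fact that a quadratic function on a sphere has at most one local non-global minimiser [23].

**Case 1: $gF$ has a timelike eigenvector.** Its orthogonal complement is invariant and spacelike. So there is an orthonormal eigenbasis $e_0,\dots,e_3$, with $e_0$ future-directed and eigenvalues $\nu_0$ and $\nu_1\ge\nu_2\ge\nu_3$. Set
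$$\mathcal N(F)=\emptyset\quad\text{if }\nu_0>\nu_1,\qquad\mathcal N(F)=\{e_0+e_1,\ e_0-e_1\}\quad\text{otherwise}.\tag{A.1}$$
In this basis $F[p]=\sum_i(\nu_0-\nu_i)p_i^2$ on the cone. At $p_0=1$, move $(p_1^2,p_2^2,p_3^2)$ linearly to $(1,0,0)$ while keeping the signs of the $p_i$. This does not increase $F$, and it ends at $e_0\pm e_1$.

**Case 2: $gF$ has an eigenvalue $\nu$ with $\mathrm{Im}\,\nu>0$.** Let $v=n+in'$ be an eigenvector. Since $v^\dagger Fv=\nu\,v^\dagger gv$ and both forms are real, both vanish. Moreover $v^Tgv\ne0$: otherwise $n$ and $n'$ would be orthogonal null vectors, hence parallel, and $\nu$ would be real.

Normalise $v^Tgv=2i$. Then $n$ and $n'$ are null, $n^Tgn'=1$, and the sign of $v$ can be chosen so that both are future-directed. Set
$$\mathcal N(F)=\{n\}.\tag{A.2}$$
Write $p=\alpha n+\beta n'+q$, with $q$ orthogonal to $n$ and $n'$. From $v^TFv=2i\nu$ and $v^\dagger Fv=0$,
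$$F[p]=\mathrm{Im}\,\nu\,(\beta^2-\alpha^2)+2\,\mathrm{Re}\,\nu\,\alpha\beta+F[q].\tag{A.3}$$
If $F[p]\le0$ then $\alpha>0$, because $\alpha=0$ forces $p\propto n'$. The path $p_s=\alpha n+s^2\beta n'+sq$, with $0\le s\le1$, is null and satisfies $F[p_s]\le s^2F[p]\le0$. It joins $p$ to the ray of $n$.

**Case 3: $gF$ has real spectrum and no timelike eigenvector.** Splitting off spacelike eigenvectors one at a time must lead to a null eigenvector $n$, taken to be future-directed, with some eigenvalue $\nu$. It has $F[n]=0$.

Choose a null $n'$ with $2n^Tgn'=1$, and orthonormal $e_2,e_3$ orthogonal to both. All other future null rays are generated by
$$p(x)=|x|^2n+n'+x_2e_2+x_3e_3,\qquad x\in\mathbb R^2.\tag{A.4}$$
Since $(F-\nu g)n=0$, the function $F[p(x)]=(F-\nu g)[n'+x_2e_2+x_3e_3]$ is a polynomial of degree at most two.

If its quadratic part is positive definite, its non-positive set is convex and, when non-empty, contains the minimiser $x_*$. Then $\mathcal N(F)$ consists of $n$, together with $p(x_*)$ if $F[p(x_*)]\le0$.

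Otherwise, the polynomial is non-increasing along some half-line from any given point. Along it $p(x)/|x|^2\to n$, so $\mathcal N(F)=\{n\}$.

**General sheets.** On $\mathbb R^m$ there are no test vectors if $F$ is positive definite. Otherwise they are $\pm d$, where $d\ne0$ is any vector with $F[d]\le0$, found by completing squares. Indeed, let $F[x]\le0$ with $x$ not parallel to $d$, and choose the sign for which $\pm x^TFd\le0$. Then $F\le0$ on the segment from $x$ to $\pm d$.

On a cone, write $F=F_0[p]+2p^TUu+H[u]$. If $H$ is not positive definite, the test vectors are $\pm(0,d)$, with any $d\ne0$ such that $H[d]\le0$. The same segment argument applies, because $p$ is only rescaled along the segment.

If $H$ is positive definite, then
$$F=\widehat F[p]+H[u+H^{-1}U^Tp],\qquad\widehat F=F_0-UH^{-1}U^T,\tag{A.5}$$
and the test vectors are
$$\pm\left(n,\,-H^{-1}U^Tn\right),\qquad n\in\mathcal N(\widehat F).\tag{A.6}$$
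A point with $F\le0$ has $p\ne0$ and $\widehat F[p]\le0$. First move $u$ linearly to $-H^{-1}U^Tp$, which does not increase $F$. Then, keeping this relation, move $\pm p$ along the path of Case 1, 2 or 3. This completes the construction.
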